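\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Auslander-Reiten sequences for all simple modules over Borel-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

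\begin{document}
\maketitle

\begin{abstract}
We describe the Auslander-Reiten sequence ending with any non-projective simple module over a Borel-Schur algebra, in every characteristic, and split its middle term into indecomposable summands. In characteristic zero we give bases for all its terms and determine the socle of the algebra. In positive characteristic we give a sharp criterion excluding simple modules from the socle, and we list those in the socle when $n=3$.
\end{abstract}

\section{Introduction}

Let $\K$ be an infinite field and $B^+$ the group of invertible upper triangular $n\times n$ matrices over $\K$. The polynomial representations of $B^+$ of degree $r$ are the modules over the Borel-Schur algebra $S(B^+,n,r)$, introduced by Green~\cite{green1}. The simple modules $\K_\lambda$ of this algebra are one-dimensional and are indexed by the compositions $\lambda$ of $r$ into $n$ parts. Their minimal projective presentations were found by Santana~\cite{aps}.

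Erdmann, Santana and Yudin~\cite{esy} studied two problems on these algebras. One of them, the representation type, is now settled~\cite{esy,esy2}, and so is $\tau$-tilting finiteness~\cite{wang}. The other is to determine the Auslander-Reiten sequence
\[
0\to\tau\K_\lambda\to E(\lambda)\to\K_\lambda\to 0 .
\]
Their Theorem~3.6 gives bases for its terms under the hypothesis
\begin{equation}\label{cond}
\lambda_n\neq0,\quad\text{and}\quad \lambda_{n-1}<p^{d+1}-1\ \text{ if $\ch\K=p$ and $p^d\le\lambda_n<p^{d+1}$}.
\end{equation}
They also treat $n=2$ and one family of weights for $n=3$. They ask when $E(\lambda)$ is indecomposable, and answer this when there is only one arrow starting at $\lambda$ or when $\K_\lambda$ is injective. The size of $\tau\K_\lambda$ is governed by the socle of the algebra. They list the simple modules in the socle for $n=2$, and give partial results for $n\ge3$. We know of no later progress on these questions.

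Here we answer the question on the middle term for all $n$, $r$ and $\lambda$, in every characteristic. We realize $E(\lambda)$ as a space of polynomials and find its indecomposable summands. It is always indecomposable in characteristic zero. In characteristic $p$ it decomposes exactly when $\lambda=(0,\dots,0,r)$ with $r\ge p$, or when $p=2$ and $\lambda$ is one of
\[
(0,\dots,0,1,r-1)\ \text{ with $r\ge2$, $(n,r)\ne(2,2)$},\qquad (2,2),\ (2,3),\ (3,2),\ (3,3),\ (1,1,1).
\]
This is Theorem~\ref{middle}.

In characteristic zero we also remove hypothesis~\eqref{cond} from the construction of bases (Theorem~\ref{bases}), and we compute the socle with its multiplicities. It turns out that $\K_\lambda$ occurs in the socle if and only if $\lambda$ is a partition with at most $(n+1)/2$ non-zero parts. The same results hold in characteristic $p$ for weights with all parts at most $p-2$. For arbitrary weights in characteristic $p$, we show that~\eqref{cond} is one of a family of sharp conditions which keep $\K_\lambda$ out of the socle, one for each row $k>(n+1)/2$ (Theorem~\ref{socle}). For $n=3$ we find exactly which $\K_\lambda$ occur (Theorem~\ref{three}).

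Two things are left open in characteristic $p$. We do not give bases or socle multiplicities for all weights, and for $n\ge4$ our criteria do not decide for every $\lambda$ whether $\K_\lambda$ occurs in the socle. We do show that the first problem contains that of finding the dimension of the fixed points of an arbitrary Young subgroup on an arbitrary Specht module.

The pullback construction of the sequence is standard, and the idea of adapting a basis to the transposed presentation is taken from~\cite{esy}. We also use classical standard monomial theory, and James's binomial criterion for fixed points of Specht modules.

Section~\ref{notation} sets up the notation and describes the multiplication in terms of divided powers. The sequence is written down in Section~\ref{ar}, and its middle term is decomposed in Section~\ref{sectmiddle}. Section~\ref{sectbases} constructs the bases. Section~\ref{sectsocle} deals with the socle for arbitrary $n$, and Section~\ref{n3} with the case $n=3$.

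\section{Notation and basic results}\label{notation}

We fix $n\ge2$ and $r\ge1$, and write $A=S(B^+,n,r)$. Modules are finite dimensional, and are left modules unless we say otherwise. Put $D=\Hom_\K(-,\K)$ and $(-)^t=\Hom_A(-,A)$. The letter $p$ always denotes a prime. Let $\Lambda$ be the set of compositions of $r$ into $n$ non-negative parts, and let $\alpha_i=(0,\dots,1,-1,\dots,0)$, with $1$ in position $i$. We write $\eps_{ij}$ for the matrix units.

The algebra $A$ is dual to the space $R$ of homogeneous polynomials of degree $r$ in the variables $x_{ij}$, $1\le i\le j\le n$; see~\cite{green1,green}. Let $\{\xi_a\}$ be the basis dual to the monomials $x^a$. Here $a$ runs over the upper triangular matrices with non-negative integer entries of sum $r$. The image of $g\in B^+$ in $A$ is $\sum_a g^a\xi_a$, and these images span $A$.

For $\lambda,\mu\in\Lambda$, let $M(\lambda)$ be the set of those $a$ with row sums $\lambda$, and $M(\lambda,\mu)$ the subset with column sums $\mu$. The diagonal matrix with entries $\lambda$ gives a primitive idempotent $\xi_\lambda$, and $\xi_\lambda A\xi_\mu$ has basis $\{\xi_a\mid a\in M(\lambda,\mu)\}$. The radical $J$ of $A$ is spanned by the $\xi_a$ with $a$ not diagonal, and $\K_\lambda=A\xi_\lambda/J\xi_\lambda$.

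Let $\Gamma(k,m)$ be the divided power algebra on the variables $y_{ij}$, $1\le i\le k$, $1\le j\le m$, with its monomial basis $y^{(a)}=\prod y_{ij}^{(a_{ij})}$. The group $\Gl_k(\K)$ acts on it by $gy_{ij}=\sum_h g_{hi}y_{hj}$. The \emph{weight} of $y^{(a)}$ is the vector of row sums of $a$. For $h<i$, write the action of $1+c\eps_{hi}$ as $\sum_t c^tX_{hi}^{(t)}$. Then
\begin{equation}\label{mult}
X_{hi}^{(t)}y^{(a)}=\sum_{\substack{t_1+\dots+t_m=t\\ 0\le t_j\le a_{ij}}}\ \prod_j\binom{a_{hj}+t_j}{t_j}\; y^{(a+\sum_jt_j(\eps_{hj}-\eps_{ij}))}.
\end{equation}
Put $X_i^{(t)}=X_{i,i+1}^{(t)}$ and $X_i=X_i^{(1)}$. An \emph{invariant} is an element killed by all $X_i^{(t)}$ with $t\ge1$. Equivalently, it is fixed by the upper unitriangular group, and so it is killed by all $X_{hi}^{(t)}$ with $t\ge1$. The weight of a non-zero invariant weight vector is a partition, since it is the highest weight of the $\Gl_k(\K)$-module that the vector generates.

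We identify $\xi_a$ with $y^{(a)}\in\Gamma(n,n)$. The image of $g\in B^+$ then becomes $(\sum g_{ij}y_{ij})^{(r)}$. Hence left multiplication by $B^+$ on $A$ is the action just described. In particular $X_{hi}^{(t)}$ acts on $A$ as left multiplication by an element of $A$, which we denote by the same symbol. It is the sum of the $\xi_b$ for which $b_{hi}=t$ and all other off-diagonal entries vanish.

Let $\cP=\{1\}$ if $\ch\K=0$, and $\cP=\{1,p,p^2,\dots\}$ if $\ch\K=p$. Define
\begin{align*}
\Out(\lambda)&=\{(i,t)\mid 1\le i<n,\ t\in\cP,\ t\le\lambda_{i+1}\},\\
\In(\lambda)&=\{(i,t)\mid 1\le i<n,\ t\in\cP,\ t\le\lambda_{i}\}.
\end{align*}
For $\sigma=(i,t)$ put $X_\sigma=X_i^{(t)}$ and $\lambda\pm\sigma=\lambda\pm t\alpha_i$.

\begin{theorem}[{\cite[(4.5), (5.4)]{aps}}]\label{santana}
The elements $X_\sigma\xi_\lambda$, $\sigma\in\Out(\lambda)$, form a minimal set of generators of the left module $J\xi_\lambda$.
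\end{theorem}

As $\lambda$ varies, these elements give a basis of $J/J^2$. Therefore the right module $\xi_\lambda J$ is generated by the elements $\xi_\lambda X_\rho=X_\rho\xi_{\lambda-\rho}$, $\rho\in\In(\lambda)$. Comparing partial sums of rows and columns shows that a matrix in $M(\lambda+t\alpha_i,\lambda)$ has no non-zero off-diagonal entry other than $a_{i,i+1}=t$. Thus
\begin{equation}\label{onedim}
\xi_{\lambda+\sigma}A\xi_\lambda=\K X_\sigma\xi_\lambda\quad\text{and}\quad \xi_{\lambda+\sigma}J^2\xi_\lambda=0\qquad(\sigma\in\Out(\lambda)).
\end{equation}

\begin{lemma}\label{product}
Let $\sigma\in\Out(\lambda)$ and $\rho\in\In(\lambda)$. Then $X_\sigma\xi_\lambda X_\rho=0$ if and only if $\ch\K=2$ and $\sigma=\rho$.
\end{lemma}
\begin{proof}
Let $\sigma=(i,s)$ and $\rho=(j,t)$. We have $\xi_\lambda X_\rho=y^{(b)}$, where $b\in M(\lambda)$ has the single off-diagonal entry $b_{j,j+1}=t$. Apply~\eqref{mult}. If $i\ne j$, then row $i$ of $b$ vanishes to the right of the diagonal, so all coefficients are $1$. The monomials are distinct, and there is at least one because $s\le\lambda_{i+1}$. If $i=j$, there is a single term, with coefficient $\binom{s+t}{s}$. This is $2$ in characteristic zero. In characteristic $p$, Lucas' Theorem shows that it is $1$ for $s\ne t$ and $2$ for $s=t$.
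\end{proof}

In characteristic $p$, we write $\up z$ for the least power of $p$ greater than $z$; thus $\up0=1$. We will need the following consequence of Lucas' Theorem, which underlies~\cite[Theorem~24.4]{james}.

\begin{lemma}\label{binom}
Let $x,z\ge0$. Then $p$ divides $\binom{x+t}{t}$ for all $1\le t\le z$ if and only if $x\equiv-1\pmod{\up z}$.
\end{lemma}
\begin{proof}
The prime $p$ divides $\binom{x+t}{t}$ exactly when the addition of $x$ and $t$ in base $p$ has a carry. If $x\equiv-1\pmod{\up z}$, this happens for each $1\le t\le z$. Otherwise some digit of $x$, in a place $p^e\le z$, is not $p-1$, and we take $t=p^e$.
\end{proof}

The next lemma allows us to delete rows and columns. Put $\hgt(a)=\sum_{i,j}i\,a_{ij}$.

\begin{lemma}\label{delete}
Let $v\in\Gamma(k,m)$ be an invariant of weight $\lambda$ in which $y^{(a)}$ occurs. Let $I$ be an interval of rows and $C$ a set of columns. Then the divided power algebra on the $y_{ij}$, $i\in I$, $j\in C$, contains a non-zero invariant of degree $\sum_{i\in I,\,j\in C}a_{ij}$ whose weight $\lambda'$ satisfies $\lambda'_i\le\lambda_i$ for all $i\in I$. Equality holds for every $i$ such that $v$ involves no $y_{ij}$ with $j\notin C$.
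\end{lemma}
\begin{proof}
The operators $X_i^{(t)}$ with $i,i+1\in I$ preserve the column sums and the entries outside the rows $I$. So we may keep only the monomials of $v$ which agree with $a$ in these respects, and then discard the rows outside $I$. Write the result as $\sum_b v_by^{(b)}$, where $v_b$ involves only the columns in $C$, and $b$ only the other columns. Choose $b$ with $v_b\ne0$ and $\hgt(b)$ maximal. The operator $X_i^{(t)}$ lowers $\hgt$ by $t$, and it acts on a product by the Leibniz rule. Hence the coefficient of $y^{(b)}$ in the image of our sum is $X_i^{(t)}v_b$. So $v_b$ is an invariant, and it has the stated degree and weight.
\end{proof}

Finally, we recall the invariants of an ordinary polynomial ring. In this paper a \emph{tableau} has weakly decreasing rows and strictly decreasing columns; that is, we reverse the usual order of the alphabet. Let $Z=(z_{ij})$ be a $k\times m$ matrix of variables, and $T$ a tableau with at most $k$ rows and entries in $\{1,\dots,m\}$. To a column $j_1>\dots>j_h$ of $T$ attach the minor of $Z$ on rows $1,\dots,h$ and columns $j_1,\dots,j_h$. Let $\Delta_T$ be the product of these minors.

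\begin{proposition}[{see \cite{dep}, or \cite[\S\S4.5, 4.8]{green}}]\label{smt}
The $\Delta_T$ form a basis of the space of polynomials in $Z$ which are fixed by all the substitutions $z_{i+1,j}\mapsto z_{i+1,j}+cz_{ij}$ $(1\le j\le m)$, for $1\le i<k$ and $c\in\K$.
\end{proposition}

In the lexicographic order with $z_{1m}>\dots>z_{11}>z_{2m}>\dots>z_{k1}$, the leading monomial of $\Delta_T$ is $z^a$, where $a_{ij}$ counts the entries $j$ in row $i$ of $T$. These monomials are distinct.

The $i$th substitution acts on a polynomial $f$ as $\sum_t c^t\delta_i^t/t!$, where $\delta_i=\sum_jz_{ij}\,\partial/\partial z_{i+1,j}$, provided that $\ch\K=0$, or that $\ch\K=p$ and $f$ has degree less than $p$ in row $i+1$. In that case $f$ is fixed by it for all $c$ if and only if $\delta_if=0$.

\section{Auslander-Reiten sequences}\label{ar}

The module $\K_\lambda$ is projective only for $\lambda=(r,0,\dots,0)$, and we exclude this weight in the present section and the next. By Theorem~\ref{santana}, $\K_\lambda$ has a minimal projective presentation
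\[
P_1=\bigoplus_{\sigma\in\Out(\lambda)}A\xi_{\lambda+\sigma}\xrightarrow{\ p_1\ }A\xi_\lambda\to\K_\lambda\to0 .
\]
We have $P_1^t=\bigoplus_\sigma g_\sigma A$, where $g_\sigma$ is the generator $\xi_{\lambda+\sigma}$ of the summand indexed by $\sigma$. The map $p_1^t\colon\xi_\lambda A\to P_1^t$ is $\eta\mapsto u\eta$, where
\[
u=\sum_{\sigma\in\Out(\lambda)}u_\sigma,\qquad u_\sigma=g_\sigma X_\sigma\xi_\lambda .
\]
Its kernel is $\{\eta\in\xi_\lambda A\mid J\eta=0\}$. This is the $\K_\lambda$-isotypic part of the left socle of $A$, and it is also the space of invariants in $\xi_\lambda A$. Let $s(\lambda,\mu)$ be the multiplicity of $\K_\lambda$ in the socle of $A\xi_\mu$, that is, the dimension of the space of invariants in $\xi_\lambda A\xi_\mu$.

Next we dualize. The space $R_\lambda=D(\xi_\lambda A)\subset R$ consists of the polynomials of degree $\lambda_i$ in the $i$th row of variables, for each $i$. The group $B^+$ acts on it by $(gf)(x)=f(xg)$. This module is the injective hull of $\K_\lambda$, and its socle is spanned by $x^\lambda=\prod_i x_{ii}^{\lambda_i}$.

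The dual of left multiplication by $X_i^{(t)}$ is the map $\partial_{(i,t)}\colon R_{\lambda+t\alpha_i}\to R_\lambda$ which substitutes $x_{ij}+cx_{i+1,j}$ for $x_{ij}$, for all $j>i$, and takes the coefficient of $c^t$. So $Dp_1^t$ is the map
\[
\partial\colon\bigoplus_{\sigma\in\Out(\lambda)}R_{\lambda+\sigma}\to R_\lambda,\qquad (f_\sigma)\mapsto\sum_\sigma\partial_\sigma f_\sigma .
\]
Define $U_\lambda=\Ker\,\partial$ and $E(\lambda)=\partial^{-1}(\K x^\lambda)$.

\begin{proposition}\label{sequence}
For every $\lambda\ne(r,0,\dots,0)$, the sequence
\begin{equation}\label{ars}
0\to U_\lambda\to E(\lambda)\xrightarrow{\ \partial\ }\K x^\lambda\to0
\end{equation}
is the Auslander-Reiten sequence ending with $\K_\lambda$. We have $DU_\lambda\cong P_1^t/uA$ and $DE(\lambda)\cong P_1^t/uJ$, and
\begin{equation}\label{dimvec}
[U_\lambda:\K_\mu]=\sum_{\sigma\in\Out(\lambda)}|M(\lambda+\sigma,\mu)|-|M(\lambda,\mu)|+s(\lambda,\mu).
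\end{equation}
\end{proposition}
\begin{proof}
By definition $U_\lambda=\tau\K_\lambda$. Since $u\ne0$, the image of $\partial$ is non-zero and so contains the socle $\K x^\lambda$. Thus~\eqref{ars} is exact. It does not split, because $\K_\lambda$ does not occur in the socle of $\bigoplus_\sigma R_{\lambda+\sigma}$. The Auslander-Reiten formula gives $\Ext^1_A(\K_\lambda,\tau\K_\lambda)\cong D\underline{\End}_A(\K_\lambda)\cong\K$. Hence every non-split extension with these end terms is an Auslander-Reiten sequence, as noted in~\cite[Remark~3.7]{esy}.

The annihilator of $\xi_\lambda J$ in $R_\lambda$ is $\K x^\lambda$. So $U_\lambda$ and $E(\lambda)$ are the annihilators in $DP_1^t$ of $uA$ and $uJ$, respectively. Finally, \eqref{dimvec} computes the dimension of $(P_1^t/uA)\xi_\mu$.
\end{proof}

\section{The middle term of the Auslander-Reiten sequence}\label{sectmiddle}

We will decompose $E(\lambda)$ without computing the kernel of $p_1^t$. Form the bipartite graph on the disjoint union of $\Out(\lambda)$ and $\In(\lambda)$ in which $\sigma\in\Out(\lambda)$ is joined to $\rho\in\In(\lambda)$ when $X_\sigma\xi_\lambda X_\rho\neq0$. Call two elements of $\Out(\lambda)$ equivalent if they lie in the same connected component. For an equivalence class $C$, put
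\[
E_C=E(\lambda)\cap\bigoplus_{\sigma\in C}R_{\lambda+\sigma}.
\]

\begin{proposition}\label{classes}
We have $E(\lambda)=\bigoplus_CE_C$. Each $E_C$ is indecomposable, with socle $\bigoplus_{\sigma\in C}\K_{\lambda+\sigma}$. In particular, the summands are pairwise non-isomorphic.
\end{proposition}
\begin{proof}
Write $P=P_1^t$. Given $\phi\in\End_A(P)$, let
\[
\phi(g_\sigma)=\sum_{\sigma'}g_{\sigma'}\phi_{\sigma'\sigma},\qquad \phi_{\sigma'\sigma}\in\xi_{\lambda+\sigma'}A\xi_{\lambda+\sigma}.
\]
Then $\phi_{\sigma\sigma}=c_\sigma\xi_{\lambda+\sigma}$ for a scalar $c_\sigma$. For $\sigma'\ne\sigma$ we have $\phi_{\sigma'\sigma}\in J$, and so $\phi_{\sigma'\sigma}X_\sigma\xi_\lambda=0$ by~\eqref{onedim}. Therefore $\phi(u)=\sum_\sigma c_\sigma u_\sigma$.

The submodule $uJ$ is generated by the elements $uX_\rho$, $\rho\in\In(\lambda)$. By~\eqref{onedim}, applied to $\lambda-\rho$, we have $uJ\xi_{\lambda-\rho}=\K uX_\rho$. Hence $\phi(uJ)\subset uJ$ if and only if
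\[
\sum_\sigma c_\sigma u_\sigma X_\rho\in\K\sum_\sigma u_\sigma X_\rho\qquad\text{for all }\rho\in\In(\lambda).
\]
The elements $u_\sigma X_\rho$ lie in different summands of $P$, and the non-zero ones are those with $\sigma$ joined to $\rho$. So $\phi$ preserves $uJ$ if and only if $c_\sigma$ is constant on each class.

In particular the projection $\pi_C$ onto $P_C=\bigoplus_{\sigma\in C}g_\sigma A$ preserves $uJ$. Thus $P/uJ$ is the direct sum of the modules $P_C/\pi_C(uJ)$, and the dual of this summand is $E_C$. As $uJ\subset PJ$, the summand has the same top as $P_C$, which gives the socle of $E_C$.

An endomorphism of $P_C/\pi_C(uJ)$ lifts to an endomorphism $\phi=\pi_C\phi\pi_C$ of $P$ preserving $uJ$. Its scalars $c_\sigma$, $\sigma\in C$, have a common value $c$. Then $\phi-c\pi_C$ maps $P$ into $PJ$, and so it is nilpotent. Every endomorphism of the summand is therefore a scalar plus a nilpotent map, and the summand is indecomposable.
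\end{proof}

It remains to find the classes.

\begin{theorem}\label{middle}
Let $\lambda\in\Lambda$, $\lambda\ne(r,0,\dots,0)$. The middle term $E(\lambda)$ of the Auslander-Reiten sequence ending with $\K_\lambda$ is indecomposable, except in the following cases.
\begin{enumerate}[(i)]
\item $\ch\K=p$, $r\ge p$ and $\lambda=(0,\dots,0,r)$. Then $E(\lambda)$ is the direct sum of the $\lfloor\log_pr\rfloor+1$ indecomposable injective modules $R_{(0,\dots,0,p^d,r-p^d)}$, $p^d\le r$.
\item $\ch\K=2$, $r\ge2$, $(n,r)\ne(2,2)$ and $\lambda=(0,\dots,0,1,r-1)$. Then $E(\lambda)$ has exactly two indecomposable summands, one of which is $R_{(0,\dots,0,2,r-2)}$.
\item $\ch\K=2$ and $\lambda$ is $(2,2)$, $(2,3)$, $(3,2)$, $(3,3)$ or $(1,1,1)$. Then $\Out(\lambda)$ has two elements, and $E(\lambda)$ is the direct sum of the two indecomposable modules $\partial_\sigma^{-1}(\K x^\lambda)$, $\sigma\in\Out(\lambda)$.
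\end{enumerate}
\end{theorem}
\begin{proof}
Note first that if $\sigma$ is an isolated vertex then $u_\sigma J=0$, so that $E_{\{\sigma\}}=R_{\lambda+\sigma}$.

The set $\In(\lambda)$ is empty exactly when $\lambda=(0,\dots,0,r)$. Then every vertex is isolated, and $\Out(\lambda)=\{(n-1,t)\mid t\in\cP,\ t\le r\}$. There is more than one class precisely in case~(i).

Suppose that $\In(\lambda)$ is not empty. If $\ch\K\ne2$, the graph is complete bipartite by Lemma~\ref{product}, and there is one class. So let $\ch\K=2$. Now $\sigma$ and $\rho$ are joined unless $\sigma=\rho$. If $|\In(\lambda)|\ge3$, any two elements of $\Out(\lambda)$ have a common neighbour, and again there is one class.

Let $\In(\lambda)=\{\rho\}$. Then $\rho=(j,1)$, where $\lambda_j=1$ and $\lambda_i=0$ for all other $i<n$. There are two classes if $\rho\in\Out(\lambda)$ and $|\Out(\lambda)|\ge2$, and one class otherwise. The condition $\rho\in\Out(\lambda)$ means $\lambda_{j+1}\ge1$, that is, $j=n-1$ and $r\ge2$. In that case $\Out(\lambda)$ consists of the pairs $(n-1,2^d)$ with $2^d\le r-1$, together with $(n-2,1)$ if $n\ge3$. It has a single element only for $(n,r)=(2,2)$. This gives~(ii), the isolated vertex being $(n-1,1)$.

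Finally let $|\In(\lambda)|=2$. Every element of $\Out(\lambda)$ has a neighbour, and an element outside $\In(\lambda)$ is joined to both vertices of $\In(\lambda)$. So there is one class unless $\Out(\lambda)=\In(\lambda)$, when the graph consists of two disjoint edges. This equality says that all the $\lambda_i$ have the same number $e$ of binary digits. Then $(n-1)e=2$, so $(n,e)$ is $(2,2)$ or $(3,1)$. These are the weights in~(iii).
\end{proof}

\begin{remark}
Reflection of matrices in the antidiagonal induces an anti-automorphism of $A$; see~\cite[Section~2]{wang}. Composed with $D$, it gives a duality which sends $\K_\lambda$ to $\K_{(\lambda_n,\dots,\lambda_1)}$. So Theorem~\ref{middle} also describes the middle terms of the Auslander-Reiten sequences starting with simple modules.
\end{remark}

\section{Bases for the terms of the sequence}\label{sectbases}

We say that $\lambda$ is \emph{small} if $\ch\K=0$, or if $\ch\K=p$ and $\lambda_i\le p-2$ for all $i$. In this section $\lambda$ is small. Then $\Out(\lambda)=\{(i,1)\mid\lambda_{i+1}\ne0\}$, and we write $g_i$ for $g_{(i,1)}$.

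Put $a!=\prod a_{ij}!$. For $a$ in $M(\lambda)$ or $M(\lambda+\alpha_i)$ this is invertible in $\K$, and we identify $\xi_a=y^{(a)}$ with the polynomial $y^a/a!$. Then $X_i$ acts on $\xi_\lambda A$ as $\sum_{j>i}y_{ij}\,\partial/\partial y_{i+1,j}$. We order the monomials, and hence the matrices, as after Proposition~\ref{smt}.

We call an upper triangular matrix $a$
\begin{align*}
\text{\emph{$i$-standard}}\quad&\text{if }\ \sum_{l\ge j}a_{i+1,l}\le\sum_{l>j}a_{il}\ \text{ for all } j>i,\\
\text{\emph{$i$-costandard}}\quad&\text{if }\ \sum_{l\ge j}a_{il}\le\sum_{l>j}a_{i+1,l}\ \text{ for all } j>i.
\end{align*}
It is \emph{standard} if it is $i$-standard for all $i<n$. Let $T(a)$ be the array whose $i$th row contains $a_{ij}$ entries $j$, in decreasing order. Then $a$ is $i$-standard exactly when rows $i$ and $i+1$ of $T(a)$ form a tableau. So the standard matrices in $M(\lambda,\mu)$ correspond to the tableaux of shape $\lambda$ and content $\mu$ whose entries in row $i$ are at least $i$, for every $i$.

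\begin{lemma}\label{leading}
Let $\lambda$ be small and $1\le i<n$.
\begin{enumerate}[(i)]
\item The invariants in $\xi_\lambda A$ have basis $\{\Delta_{T(a)}\mid a\in M(\lambda)\text{ standard}\}$.
\item The leading monomials of the non-zero elements of $\xi_\lambda A$ killed by $X_i$ are exactly the $y^a$ with $a\in M(\lambda)$ $i$-standard.
\item If $\lambda_{i+1}\ne0$, then $\xi_{\lambda+\alpha_i}A$ has basis
\[
\{X_i\xi_a\mid a\in M(\lambda)\text{ not $i$-standard}\}\cup\{\xi_c\mid c\in M(\lambda+\alpha_i)\text{ $i$-costandard}\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Regard $\xi_\lambda A$ as a subspace of the polynomial ring in all $n^2$ variables $y_{ij}$. By Proposition~\ref{smt} and the remarks following it, a non-zero invariant is a linear combination of the $\Delta_T$. Its leading monomial is that of some $\Delta_T$, and so it is $y^a$ with $a$ standard.

Conversely, let $a$ be standard. A column of $T(a)$ of height $h$ has last entry at least $h$, so all its entries are at least $h$. Its minor therefore involves only variables $y_{ij}$ with $i\le h\le j$. Thus $\Delta_{T(a)}$ is an invariant lying in $\xi_\lambda A$. These elements have distinct leading monomials, and these are all the possible ones. So they form a basis.

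(ii) Use the same argument for the matrix formed by rows $i$ and $i+1$, treating the other variables as scalars. A column of height two has both entries greater than $i$, so its minor involves only variables on or above the diagonal.

(iii) By (ii), the first set is a basis of the image of $X_i$. Give $\xi_\lambda A$ and $\xi_{\lambda+\alpha_i}A$ the non-degenerate bilinear forms in which distinct monomials are orthogonal and $(y^c,y^c)=c!$. The adjoint of $X_i$ is
\[
Y_i=\sum_{j>i}y_{i+1,j}\,\partial/\partial y_{ij},
\]
so the image of $X_i$ is the orthogonal complement of $\Ker\,Y_i$. Apply Proposition~\ref{smt} to the two-rowed matrix with first row $(y_{i+1,j})_{j>i}$ and second row $(y_{ij})_{j>i}$, again treating the other variables as scalars. In characteristic $p$ this is allowed because $\lambda_i+1<p$. We obtain a basis of $\Ker\,Y_i$ whose leading monomials, for the order attached to this matrix, are the $y^c$ with $c$ $i$-costandard. The pairing between $\Ker\,Y_i$ and the span of these monomials is triangular with non-zero diagonal. Hence this span is a complement to the image of $X_i$.
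\end{proof}

For $a$ not standard, let $i(a)$ be the largest $i$ such that $a$ is not $i$-standard. Consider the following elements of $P_1^t$, where $i$ runs over the indices with $\lambda_{i+1}\ne0$:
\begin{align*}
B'={}&\{u\xi_a\mid a\in M(\lambda)\text{ not standard}\},\\
B''={}&\{g_iX_i\xi_a\mid a\in M(\lambda)\text{ not $i$-standard},\ i<i(a)\}\\
&\cup\{g_i\xi_c\mid c\in M(\lambda+\alpha_i)\text{ $i$-costandard}\}.
\end{align*}
If $\lambda\neq(r,0,\dots,0)$, the diagonal matrix in $M(\lambda)$ is not standard, and so $u\in B'$.

\begin{theorem}\label{bases}
Let $\lambda\ne(r,0,\dots,0)$ be small; in characteristic zero, $\lambda$ is thus any non-projective weight. Then $B'\cup B''$ is a basis of $P_1^t$. Let $\{z_b\}$ be the dual basis of $DP_1^t$. In the Auslander-Reiten sequence~\eqref{ars}, the module $U_\lambda$ has basis $\{z_b\mid b\in B''\}$, we have $E(\lambda)=U_\lambda\oplus\K z_u$ as vector spaces, and $\partial z_u=x^\lambda$.
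\end{theorem}
\begin{proof}
By Lemma~\ref{leading}(iii), the elements $w_a=g_{i(a)}X_{i(a)}\xi_a$, for $a$ not standard, together with $B''$ form a basis of $P_1^t$. Now expand $u\xi_a=\sum_ig_iX_i\xi_a$ in this basis.

If $a$ is not $i$-standard, the $i$th summand is $w_a$ or belongs to $B''$. If $a$ is $i$-standard, then Lemma~\ref{leading}(ii) and induction on the order express $X_i\xi_a$ as a combination of elements $X_i\xi_b$ with $b<a$ and $b$ not $i$-standard. Hence, modulo the span of $B''$, the element $u\xi_a$ equals $w_a$ plus a combination of the $w_b$ with $b<a$. The change of basis is unitriangular, so $B'\cup B''$ is a basis.

By Lemma~\ref{leading}(i), the rank of $p_1^t$ is $|B'|$. So $B'$ is a basis of $uA$. Each $u\xi_a$ lies in $P_1^t\xi_\mu$, where $\mu$ is the vector of column sums of $a$, and $\mu=\lambda$ only for the diagonal matrix. Therefore $B'\setminus\{u\}$ is a basis of $uJ$. Since $U_\lambda$ and $E(\lambda)$ are the annihilators of $uA$ and $uJ$, the result follows.
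\end{proof}

If $\lambda_n\ne0$, no matrix in $M(\lambda)$ is $(n-1)$-standard. Then $i(a)=n-1$ for all $a$, and we exchange the same elements, up to scalars, as in~\cite[Proposition~3.3]{esy}.

\begin{example}
Let $\ch\K=0$ and $\lambda=(1,2,0)$. Only $i=1$ occurs, so $B''$ consists of the $1$-costandard monomials of weight $(2,1,0)$. These are $y_{11}^{(2)}y_{22}$, $y_{11}^{(2)}y_{23}$ and $y_{11}y_{12}y_{23}$. Hence $\tau\K_\lambda$ has the three composition factors $\K_{(2,1,0)}$, $\K_{(2,0,1)}$ and $\K_{(1,1,1)}$.
\end{example}

\section{The socle of $S(B^+,n,r)$}\label{sectsocle}

For small weights, Lemma~\ref{leading}(i) gives a basis of the corresponding part of the socle. In characteristic $p$ there are further invariants. The following proposition limits their weights.

\begin{proposition}\label{gap}
Let $\ch\K=p$ and let $q\ge1$ be a power of $p$. Suppose that $v\in\Gamma(m+1,m)$ is a non-zero invariant of weight $\lambda$, with $\lambda_1\le pq-2$. Then $\lambda_{m+1}\le m(q-1)$.
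\end{proposition}
\begin{proof}
Write $v=\sum_av_ay^{(a)}$, and recall that $\lambda$ is a partition. We first show that
\begin{equation}\label{tworow}
a_{ij}+a_{i+1,j}<pq\qquad\text{whenever }v_a\ne0 .
\end{equation}
Apply Lemma~\ref{delete} to the rows $i,i+1$ and the column $j$. It gives an invariant monomial $y_{ij}^{(x)}y_{i+1,j}^{(z)}$ with $x+z=a_{ij}+a_{i+1,j}$ and $x\le\lambda_i\le pq-2$. If $x+z\ge pq$, then $t=pq-1-x$ satisfies $1\le t\le z$, while $\binom{x+t}{t}=\binom{pq-1}{t}$ is not divisible by $p$. This contradicts~\eqref{mult}.

Next we pass from $v$ to an ordinary polynomial. Let $\bar a$ be the matrix of remainders of the entries of $a$ modulo $q$, and $|a|$ the sum of the entries of $a$. Among the matrices $\bar a$ with $v_a\ne0$, choose $c$ with $|c|$ minimal and, subject to this, with $\hgt(c)$ maximal. Put
\[
w=\sum_b v_{c+qb}\,\frac{z^b}{b!}.
\]
By~\eqref{tworow}, each $b$ which contributes satisfies $b_{ij}+b_{i+1,j}<p$. So $w$ is a well defined non-zero polynomial in the variables $z_{ij}$. Its degree in row $i$ is $(\lambda_i-\sum_jc_{ij})/q$, which is less than $p$.

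We claim that $\delta_iw=0$ for $1\le i\le m$. By~\eqref{mult}, the coefficient of $y^{(c+qb)}$ in $X_i^{(q)}v$ is
\begin{equation}\label{coeff}
\sum_{t_1+\dots+t_m=q}\ \prod_j\binom{c_{ij}+qb_{ij}}{t_j}\,v_a,\qquad a=c+qb-\sum_jt_j(\eps_{ij}-\eps_{i+1,j}).
\end{equation}
Consider a non-zero term in which all $t_j<q$. Lucas' Theorem gives $t_j\le c_{ij}$ for all $j$. Hence $\bar a_{ij}=c_{ij}-t_j$, and $\bar a_{i+1,j}$ is either $c_{i+1,j}+t_j$ or $c_{i+1,j}+t_j-q$. If the second alternative holds for some $j$, then $|\bar a|<|c|$. Otherwise $|\bar a|=|c|$ and $\hgt(\bar a)=\hgt(c)+q$. Both contradict the choice of $c$.

So only the terms in which a single $t_j$ equals $q$ remain in~\eqref{coeff}. As $\binom{c_{ij}+qb_{ij}}{q}\equiv b_{ij}\pmod p$, we obtain
\[
\sum_jb_{ij}\,v_{c+q(b-\eps_{ij}+\eps_{i+1,j})}=0\qquad\text{for all } b.
\]
By~\eqref{tworow}, all exponents in $\delta_iw$ are less than $p$. For such $b$ the sum above is the coefficient of $z^b/b!$ in $\delta_iw$. This proves the claim.

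Proposition~\ref{smt} now shows that $w$ is a combination of the $\Delta_T$. There are only $m$ columns, so each $T$ has at most $m$ rows, and $w$ does not involve row $m+1$. Therefore $\lambda_{m+1}=\sum_jc_{m+1,j}\le m(q-1)$.
\end{proof}

Let $t(\lambda,\mu)$ be the number of standard matrices in $M(\lambda,\mu)$. It counts the tableaux of shape $\lambda$ and content $\mu$ with entries at least $i$ in row $i$, and it is zero if $\lambda$ is not a partition.

\begin{theorem}\label{socle}
Let $\lambda,\mu\in\Lambda$.
\begin{enumerate}
\item If $\lambda$ is small, and in particular if $\ch\K=0$, then $s(\lambda,\mu)=t(\lambda,\mu)$. In this case $\K_\lambda$ occurs in the socle of $A$ if and only if $\lambda$ is a partition with at most $(n+1)/2$ non-zero parts.
\item In every characteristic $s(\lambda,\mu)\ge t(\lambda,\mu)$. So $\K_\lambda$ occurs in the socle for every partition $\lambda$ with at most $(n+1)/2$ non-zero parts.
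\item Suppose $\ch\K=p$. Let $(n+1)/2<k\le n$ and put $m=n+1-k$. If
\begin{equation}\label{newcond}
\lambda_k>m(p^d-1)\qquad\text{and}\qquad\lambda_{k-m}<p^{d+1}-1
\end{equation}
for some $d\ge0$, then $\K_\lambda$ does not occur in the socle of $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The equality is Lemma~\ref{leading}(i). Let $\lambda$ be a partition with $k$ non-zero parts. The first column of a tableau counted by $t(\lambda,\mu)$ has $k$ distinct entries between $k$ and $n$, so $k\le n+1-k$. Conversely, if this holds, we obtain such a tableau by filling row $i$ with $n+1-i$.

(2) By~\eqref{mult}, the invariants in $\xi_\lambda A\xi_\mu$ form the kernel of an integer matrix which does not depend on $\K$. Its nullity over $\K$ is at least its nullity over $\mathbb Q$, which is $t(\lambda,\mu)$ by~(1).

(3) Suppose that $\xi_\lambda A$ contains a non-zero invariant. Apply Lemma~\ref{delete} to the $m+1$ rows $k-m,\dots,k$ and the $m$ columns $k,\dots,n$. Row $k$ of an upper triangular matrix lies entirely in these columns. So we get a non-zero invariant in $\Gamma(m+1,m)$ whose weight has first entry at most $\lambda_{k-m}\le p^{d+1}-2$ and last entry $\lambda_k$. Proposition~\ref{gap} gives $\lambda_k\le m(p^d-1)$, contrary to~\eqref{newcond}.
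\end{proof}

In cases (1) and (3), formula~\eqref{dimvec} gives all the composition factors of $\tau\K_\lambda$.

\begin{remark}
For $k=n$, condition~\eqref{newcond} is equivalent to~\eqref{cond} when $\lambda$ is a partition. For $k<n$ it applies also to weights with $\lambda_n=0$.

Neither inequality in~\eqref{newcond} can be made non-strict. Let $q$ be a power of $p$ and $C\subset\{k,\dots,n\}$. By~\eqref{mult} and Lemma~\ref{binom}, the monomial $\prod_{i\le k}\prod_{j\in C}y_{ij}^{(q-1)}$ is an invariant. So, for the corresponding values of $r$, the socle contains $\K_\lambda$ when $\lambda$ has $k$ non-zero parts, all equal to $m(p^d-1)$ with $d\geq1$, or all equal to $p^{d+1}-1$. The last example, with $d=0$, also shows that the bound $p-2$ in the definition of a small weight cannot be raised in Theorem~\ref{socle}(1).
\end{remark}

We finish this section by showing what a formula for all the numbers $s(\lambda,\mu)$ would involve. Let $S^\lambda$ be the Specht module for the symmetric group $\Sigma_r$, and let $\Sigma_\nu$ be the Young subgroup attached to a composition $\nu$.

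\begin{proposition}\label{specht}
Let $\lambda$ be a partition of $r$ with $k$ non-zero parts, and $\nu$ a composition of $r$ into $l$ parts. If $n\ge k+l-1$ and $\mu=(0,\dots,0,\nu_1,\dots,\nu_l)\in\Lambda$, then
\[
s(\lambda,\mu)=\dim\,(S^\lambda)^{\Sigma_\nu}.
\]
\end{proposition}
\begin{proof}
Let $M^\lambda$ be the permutation module on $\lambda$-tabloids. Let $\psi_i^t\colon M^\lambda\to M^{\lambda+t\alpha_i}$ send a tabloid to the sum of the tabloids obtained from it by moving $t$ entries from row $i+1$ to row $i$. James's Kernel Intersection Theorem~\cite[Corollary~17.18]{james} states that $S^\lambda$ is the intersection of the kernels of the $\psi_i^t$, for $1\le t\le\lambda_{i+1}$.

The $\Sigma_\nu$-orbit sums form a basis of $(M^\lambda)^{\Sigma_\nu}$. They are indexed by the $k\times l$ matrices $a$ with row sums $\lambda$ and column sums $\nu$. A tabloid in the orbit $a+\sum_jt_j(\eps_{ij}-\eps_{i+1,j})$ arises from exactly $\prod_j\binom{a_{ij}+t_j}{t_j}$ tabloids in the orbit $a$. So $\psi_i^t$ acts on orbit sums as $X_i^{(t)}$ acts in~\eqref{mult}.

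Place each $a$ in the first $k$ rows and the last $l$ columns of an $n\times n$ matrix. The result is upper triangular, since $k\le n-l+1$, and we obtain exactly the matrices in $M(\lambda,\mu)$. Thus $(S^\lambda)^{\Sigma_\nu}$ is identified with the space of invariants in $\xi_\lambda A\xi_\mu$.
\end{proof}

By~\eqref{dimvec}, the composition factors of the modules $\tau\K_\lambda$ therefore determine the dimensions of all these spaces of fixed points. For $\nu=(r)$ the dimension is given by~\cite[Theorem~24.4]{james}, and further cases were computed by Donkin and Geranios~\cite{dg}. We know of no general formula.

\section{The case $n=3$}\label{n3}

In this section $n=3$ and $\ch\K=p$. We determine all the weights $\lambda$ for which $\K_\lambda$ occurs in the socle, that is, for which $p_1^t$ is not injective.

\begin{theorem}\label{three}
Let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ and $q=\up{\lambda_3}$. If $\lambda_2<q-1$, then $\K_\lambda$ does not occur in the socle of $S(B^+,3,r)$. Otherwise write $\lambda_2=q-1+s+qh$, with $0\le s<q$ and $h\geq0$. Then $\K_\lambda$ occurs in the socle if and only if
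\[
\lambda_1\ge\min\{\,q(h+2)-2,\ \ q\up h+\up s-2\,\}.
\]
\end{theorem}
\begin{proof}
We look for non-zero invariants $v\in\xi_\lambda A\xi_\mu$, for some $\mu$. The monomials of $v$ have the form
\[
y_{11}^{(x)}\cdot y_{12}^{(a)}y_{22}^{(b)}\cdot y_{13}^{(c)}y_{23}^{(d)}y_{33}^{(\lambda_3)},
\]
where $x=\mu_1$. As the row and column sums are fixed, such a monomial is determined by $b$.

For $1\le t\le\lambda_3$, the operators $X_{13}^{(t)}$ and $X_{23}^{(t)}$ send distinct monomials to multiples of distinct monomials, with coefficients $\binom{c+t}{t}$ and $\binom{d+t}{t}$. By Lemma~\ref{binom}, they all kill $v$ if and only if
\[
c=q-1+qc'\quad\text{and}\quad d=q-1+qd'
\]
in every monomial of $v$, for some $c',d'\ge0$. In particular we need $\lambda_2\ge q-1$. Assume these conditions. Then $b=s+qb'$ with $b'+d'=h$, and it remains to impose $X_1^{(t)}v=0$ for all $t\ge1$.

Lucas' Theorem gives the following rule for a single column, in which we omit the column index. Let $0\le e<q$.
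\begin{enumerate}
\item[$(*)$] The operator $X_1^{(t)}$ kills $y_1^{(q-1+qk)}y_2^{(e+ql)}$ unless $q$ divides $t$. Under the correspondence $y_1^{(q-1+qk)}y_2^{(e+ql)}\mapsto y_1^{(k)}y_2^{(l)}$, the operator $X_1^{(qt')}$ becomes $X_1^{(t')}$.
\end{enumerate}
This applies to the third column of each monomial of $v$. Since $a=\lambda_1-x-c$, the residue of $a$ modulo $q$ is the same in all these monomials. We distinguish two cases.

\emph{(a)} Suppose that $a=q-1+qa'$. Then $(*)$ applies to the second column as well. Replace each monomial of $v$ by the monomial of $\Gamma(2,2)$ with columns $(a',b')$ and $(c',d')$. Then $v$ is an invariant if and only if the resulting element is. This element has weight $(g,h)$, where $\lambda_1=x+2(q-1)+qg$.

A non-zero invariant of weight $(g,h)$ in $\Gamma(2,2)$ exists if and only if $g\ge h$. Indeed, the weight must be a partition. Conversely, $y_{11}^{g-h}(y_{11}y_{22}-y_{12}y_{21})^h$ is such an invariant over $\mathbb Q$, and the nullity of an integer matrix does not drop modulo $p$. As $x\ge0$ is arbitrary, case (a) yields a non-zero invariant exactly when $\lambda_1\ge q(h+2)-2$.

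\emph{(b)} Suppose that $a\not\equiv-1\pmod q$, and that $v$ is a non-zero invariant. For $1\le t<q$, rule $(*)$ shows that $X_1^{(t)}$ acts on the second column only. So in each monomial $\binom{a+t}{t}$ vanishes in $\K$ for $1\le t\le\min\{b,q-1\}$. By Lemma~\ref{binom} this forces $b<q$, hence $b=s$, and also $a\equiv-1\pmod{\up s}$.

Thus $v$ is a multiple of a single monomial, with $d'=h$, and its second column is killed by all $X_1^{(t)}$ with $t\ge1$. Then the same must hold for its third column. By $(*)$ and Lemma~\ref{binom}, this means $c'\equiv-1\pmod{\up h}$. Therefore
\[
\lambda_1\ge a+c\ge(\up s-1)+(q\up h-1).
\]
Conversely, if $\lambda_1\ge q\up h+\up s-2$, the monomial with $a=\up s-1$, $b=s$, $c=q\up h-1$, $d=q-1+qh$ and $x=\lambda_1-a-c$ is an invariant of weight $\lambda$.
\end{proof}

\begin{example}
Let $\lambda_3\ne0$ and $\lambda_2=2q-1$, which is the family studied in~\cite[Section~6]{esy}. Then $s=0$ and $h=1$. For $p\ge3$, the module $\K_\lambda$ occurs in the socle exactly when $\lambda_1\ge3q-2$; the sufficient condition in~\cite[Theorem~7.3]{esy} is $\lambda_1\ge pq-1$. For $p=2$ it occurs exactly when $\lambda_1\ge2q-1$.
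\end{example}

\end{document}
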